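\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,pre]{revtex4-1}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\begin{document}
\title{Finite-state computation on strange nonchaotic attractors of a single Duffing oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequential machines a quasiperiodically driven double-well Duffing oscillator can run when its data are weak square waves. We prove that a suitable periodic two-level bias makes one oscillator run any finite automaton without error. A clock period $T$ is possible if and only if $\alpha T>\ln\rho$, where $\alpha$ is the damping and $\rho$ is an explicit constant of the automaton. For gates, the set-reset latch and the serial binary adder, $\rho=2$. The latch and the adder cannot have a continuous response, and they run on strange nonchaotic attractors (SNAs). Every automaton that can be reset, including every gate, can be run on an SNA with unbounded phase sensitivity. Finally, at any noise intensity and for long clock periods, the error probability can be brought within a factor $2+o(1)$ of the limit set by detection theory.
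\end{abstract}
\maketitle

\section{Introduction}
A strange nonchaotic attractor (SNA) attracts orbits exponentially fast, yet depends on the drive in a non-smooth way. Such attractors were found by Grebogi \textit{et al.} in quasiperiodically forced systems \cite{gopy}. Numerically, they are recognized by negative Lyapunov exponents together with unbounded sensitivity to the forcing phase \cite{pf}. Mathematically, an SNA is a non-continuous invariant graph with negative exponents, and existence is known for certain forced maps and scalar flows \cite{jager,fuhrmann}. Related graphs over random symbol sequences are called bony attractors \cite{bony}.

The use of one nonlinear element as a reconfigurable gate was developed in chaos computing \cite{sinha} and in logical stochastic resonance \cite{lsr}. Sathish Aravindh, Venkatesan and Lakshmanan connected this subject with SNAs \cite{avl}. They fed two weak square waves into a quasiperiodically driven Duffing oscillator. In simulations they observed OR, AND, NOR and NAND gates and a set-reset (SR) latch, the gates running on what they called a logical SNA and tolerating noise of intensity $D<0.005$. Later work obtained parallel gates \cite{pramana}, logical SNAs under one periodic force and noise \cite{route}, and XOR and multi-input gates in piecewise-linear circuits \cite{mlc,chua}. These results are numerical or experimental, and they concern gates and one-bit latches. Larger machines have been built from networks whose size grows with the machine \cite{serra,ashwin}.

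Control theory suggests that a single element can do more. Quadratic Hamiltonians and one nonlinear term generate all polynomial Hamiltonians \cite{lloyd}, and Yuan \textit{et al.} showed that a linear drive gives universal control of a quantum Kerr oscillator \cite{yuan}. For a classical particle, Kazandjian, Pozzoli and Sigalotti approximated every Hamiltonian diffeomorphism in small time, with a uniform force and a Gaussian potential as controls \cite{kps}; see also Ref.~\cite{bp}. We borrow three ideas from these works: a large displacement amplifies a nonlinearity, a periodic linear flow inverts the drift, and shears rearrange boxes. Our setting has only a uniform force, and the control must work without knowing the data, the forcing phases or the noise.

In the present paper we keep the equation and the weak data signals of Ref.~\cite{avl}, and allow the bias to be a periodic square wave that does not depend on the data. We prove that the oscillator then runs \emph{every} finite automaton, and we find the exact range of clock periods (Theorem~\ref{t1}). Finite automata are the natural limit for computation that is robust in a bounded state space \cite{casey}. We then show that unbounded memory forces the attractor to be strange (Theorem~\ref{t2}), and that error-free logic is possible on a phase-sensitive SNA (Theorem~\ref{t3}). Lastly, we find the least error probability in white noise up to a factor $2+o(1)$ (Theorem~\ref{t4}). The cost is a bias of large amplitude that switches rapidly.

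The paper is arranged as follows. In Sec.~II we construct the maps that a time-dependent bias can produce. In Sec.~III we realize automata and characterize their attractors. In Sec.~IV we treat gates, the latch and the adder, and then noise. Section~V concludes.

\section{Dynamics of the Duffing oscillator under a periodic bias}
We consider
\begin{align}
\ddot x+\alpha\dot x+\beta(x^3-x)={}&A(\sin\theta+\sin\phi)+I(t)\nonumber\\
&+\varepsilon(t)+\sqrt D\,\xi(t),\label{e1}
\end{align}
with $\dot\theta=\omega_1$ and $\dot\phi=\omega_2$. Here $\alpha,\beta>0$, the amplitude $A$ is arbitrary, and $\omega_1\neq\omega_2$ are positive. This includes the values $\alpha=0.5$, $\beta=1$, $A=0.27$, $\omega_1=1$, $\omega_2=(\sqrt5-1)/2$ of Ref.~\cite{avl}. The noise $\xi$ is the derivative of a standard Brownian motion $W$. The bias $\varepsilon(t)$ is bounded and $T$-periodic, and we call it the \emph{program}. A constant bias is a special case.

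Put $p=\dot x+\alpha x/2$, $z=(x,p)$ and $\gamma=\beta+\alpha^2/4$. Then
\begin{align}
\dot x&=p-\tfrac\alpha2x,\nonumber\\
\dot p&=-\tfrac\alpha2p+\gamma x-\beta x^3+\varepsilon+\dot b,\label{e2}
\end{align}
where $b$ is the integral of the forcing, the input and the noise, taken from the start of the time interval considered. For continuous $b$ this is an ordinary differential equation for $(x,p-b)$. The quantity $E=1+(p-b)^2/2+\beta x^4/4$ obeys $|\dot E|\le CE$ on bounded time intervals, so solutions are global. The time-$\tau$ map is a diffeomorphism with Jacobian $e^{-\alpha\tau}$. By Gronwall's inequality it depends continuously on $b$, from the supremum norm to the $C^1$ norm on compact sets, and uniformly so for bounded $b$.

Let $\mathcal B_H$ be the set of $b$ with $b(0)=0$ and $|b(t)-b(t')|\le H|t-t'|^{1/3}$. A family of maps $g^b$ is \emph{attainable in time $\tau$} if the following holds. For every compact $K$ and all $H,\eta>0$, one bounded bias on $[0,\tau]$ gives a time-$\tau$ map within $\eta$ of $g^b$ in $C^1(K)$, for all $b\in\mathcal B_H$. A single map $g$ is \emph{instantaneous} if the same approximation is always possible with some duration $\tau<\eta$.

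All target maps below are smooth, with second derivatives bounded on compact sets uniformly over $\mathcal B_H$. Hence approximations can be composed, their durations adding, and both properties pass to $C^1$ limits on compact sets. All error terms in this section are in $C^1(K)$, uniformly over $\mathcal B_H$.

For smooth $P$, define the vertical and horizontal shears
\[
S_P(z)=(x,\,p+P(x)),\qquad \tilde S_P(z)=(x+P(p),\,p),
\]
and write $E_\lambda=\mathrm{diag}(\lambda,1/\lambda)$.

\begin{lemma}\label{l1}
All smooth shears and all elements of $SL_2(\R)$ are instantaneous.
\end{lemma}
\begin{proof}
\emph{Step 1: quadratic shears and the maps $E_\lambda$.} Let $s$ be smooth and vanish near both ends of $[0,\tau]$, and take
\[
\varepsilon=\ddot s+\alpha\dot s+\beta(s^3-s)+j(t).
\]
The variables $X=x-s$ and $Y=p-\dot s-\alpha s/2-b$ satisfy
\begin{align*}
\dot X&=Y+b-\tfrac\alpha2X,\\
\dot Y&=-\tfrac\alpha2(Y+b)+\gamma X-\beta X^3-3\beta sX^2-3\beta s^2X+j.
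\end{align*}
No derivative of $s$ appears. A step function is a bounded $L^1$ limit of such smooth functions, so by Gronwall's inequality we may also use step functions $s$.

Fix $\lambda<0$ and put $r_1=\pi(1+|\lambda|)/2$. Let $k(r)=1$ for $r<\pi/2$ and $k(r)=\lambda^{-2}$ afterwards. The solution of $c''+kc=0$ with $c(0)=1$, $c'(0)=0$ has $c(r_1)=\lambda$ and $c'(r_1)=0$. Choose constants $k_1,j_0$ and a function $\sigma(r)=\pm1$ with at most one change of sign. For small $\nu>0$ set $t=\nu r$, $0\le r\le r_1$, and
\[
s=\frac{\sigma}{\nu}\sqrt{\frac{k+\nu k_1}{3\beta}},\qquad j=\frac{j_0c}{\nu}.
\]
With $U=\nu Y$ the equations become
\begin{align*}
X'={}&U+\nu(b-\tfrac\alpha2X),\\
U'={}&-kX-\nu\big[k_1X+\sigma\sqrt{3\beta k}\,X^2-j_0c+\tfrac\alpha2U\big]+O(\nu^2),
\end{align*}
with $X(0)=x$ and $U(0)=\nu p$. Thus $X=xc+O(\nu)$ and $U=xc'+O(\nu)$.

The function $w=(cU-c'X)/\nu$ starts at $p$. In its derivative the damping terms add up to $-\frac\alpha2(cU-c'X)=O(\nu)$, and $b=O(\nu^{1/3})$. Therefore
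\[
w'=(j_0-k_1x)c^2-x^2\sigma\sqrt{3\beta k}\,c^3+O(\nu^{1/3}).
\]
At $r_1$ we have $w=\lambda Y$. As $\nu\to0$ the duration tends to zero and the map tends to $E_\lambda S_P$, where
\[
P(x)=(j_0-k_1x)\int_0^{r_1}\!c^2\,dr-x^2\int_0^{r_1}\!\sigma\sqrt{3\beta k}\,c^3\,dr .
\]
As the switching point of $\sigma$ moves from $0$ to $r_1$, the last integral varies continuously, is not constant, and ends at minus its initial value. Using both $\sigma$ and $-\sigma$, it takes all values near $0$. By composition we obtain every $E_\lambda$, $\lambda\ne0$, and every $S_P$ with $\deg P\le2$.

\emph{Step 2: linear maps.} Let $t_0>0$. Apply $E_\lambda$, run Eq.~\eqref{e2} with $\varepsilon=0$ for a time $\lambda^2t_0$, and apply $E_\lambda^{-1}$. In the variables $X=x/\lambda$, $Y=\lambda(p-b)$, $r=t/\lambda^2$, the middle stage reads $X'=Y+O(\lambda)$, $Y'=O(\lambda^2)$. Letting $\lambda\to0$ shows that $\tilde S_{t_0p}$ is instantaneous. The matrix $\tilde S_{t_0p}S_{-x/t_0}$ has trace and determinant $1$, so its sixth power is the identity. Hence $\tilde S_{-t_0p}$ is instantaneous too. Linear shears generate $SL_2(\R)$.

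\emph{Step 3: all shears.} Let $\mathcal P$ be the vector space of polynomials $P$ such that $S_{tP}$ is instantaneous for every real $t$. For $P\in\mathcal P$, Taylor expansion gives
\[
S_{-nP}\,\tilde S_{tp/n^2}\,S_{nP}\longrightarrow S_{-tPP'}\qquad(n\to\infty).
\]
So $PP'\in\mathcal P$. By polarization, $(P_1P_2)'\in\mathcal P$ whenever $P_1,P_2\in\mathcal P$. Taking $P_1=x^2$ and $P_2=x^i$ gives $x^{i+1}\in\mathcal P$, so $\mathcal P$ contains all polynomials. These are dense in $C^1$ on intervals. Conjugation by a quarter turn gives the horizontal shears.
\end{proof}

Next we cancel the conservative part of the motion by rapid pulses, as in dynamical decoupling \cite{viola}. What remains is the damping and a linear measurement of $b$ that we are free to choose.

\begin{lemma}\label{l2}
Let $h:[0,\tau]\to\R^2$ be $C^1$, and let $g_0,g_1$ be instantaneous. Then
\[
z\mapsto g_1\Big(e^{-\alpha\tau/2}g_0(z)+\int_0^\tau h\,db\Big)
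\]
is attainable in time $\tau$.
\end{lemma}
\begin{proof}
A $C^1$ curve has zero area. After adding an arbitrarily small constant vector, we may therefore assume that $h$ never vanishes. Choose a continuous $G(t)\in SL_2(\R)$ that sends $(0,1)$ to $e^{\alpha(\tau-t)/2}h(t)$.

Divide $[0,\tau]$ into slots of length $\ell$. Let the $i$th slot end at $t_i$, and let $b_i$ be the increment of $b$ over it. Motion with $\varepsilon=0$ through this slot is
\[
z+\ell\big(p-\tfrac\alpha2x,\,-\tfrac\alpha2p+\gamma x-\beta x^3\big)+(0,b_i)+O(\ell^{4/3}).
\]
Precede it by $G(t_i)^{-1}$ and follow it by $G(t_i)S_{\ell(\beta x^3-\gamma x)}\tilde S_{-\ell p}$. By Lemma~\ref{l1}, each of these two maps can be performed with duration and error below $\ell^4$. The increments of $b$ lost during the pulses are $O(\ell^{4/3})$. The slot map is then
\[
e^{-\alpha\ell/2}z+e^{\alpha(\tau-t_i)/2}h(t_i)\,b_i+O(\ell^{4/3}).
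\]
The composition of the $\tau/\ell$ slot maps is $e^{-\alpha\tau/2}z+\sum_ih(t_i)b_i+O(\ell^{1/3})$. The sum differs from $\int h\,db$ by $O(\ell^{1/3})$. The same estimate for partial sums keeps all iterates in a fixed compact set. Finally, include $g_0$ in the first pulse and $g_1$ in the last.
\end{proof}

The data are letters $a$ of a finite alphabet $\Sigma$, coded by distinct levels $d_a$. The input is $I(t)=d_{a_n}$ for $nT\le t<(n+1)T$. The levels may be arbitrarily small; in Ref.~\cite{avl} they are $-2\delta,0,2\delta$ with $\delta=0.05$. For $D=0$, let $\Phi_{a,\psi}$ be the map over one period with letter $a$ and initial phases $\psi=(\theta,\phi)$.

Call a family $G_{a,\psi}$ \emph{admissible} if it is a finite composition of shears, elements of $SL_2(\R)$, and translations by $d_a\mathbf v$ or $(A\sin\phi)\mathbf v$ with fixed vectors $\mathbf v$. We also admit smooth families that are $C^1$ limits of these on compact sets, uniformly in $(a,\psi)$.

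\begin{lemma}\label{l3}
Let $T>0$ and let $G$ be admissible. There are programs with only two values for which $\Phi_{a,\psi}(z)$ is arbitrarily close to $G_{a,\psi}(e^{-\alpha T/2}z)$, in $C^1$ on any given compact set and uniformly in $(a,\psi)$. The following families are admissible:

(i) shears whose profile $P_a$ depends on the letter;

(ii) translations by $(0,\kappa_a\sin\phi)$, if $A\ne0$;

(iii) the maps $(x,p)\mapsto(x/g_a'(p),\,g_a(p))$, where $g_a$ is the time-one map of a smooth compactly supported equation $\dot p=V_a(p)$.
\end{lemma}
\begin{proof}
The function $\dot b$ is a combination of $1$, $\cos\omega_it$ and $\sin\omega_it$ $(i=1,2)$. The coefficient of $1$ is $d_a$, and that of $\cos\omega_2t$ is $A\sin\phi$. These five functions are independent on every interval. Their dual basis supplies smooth weights $\chi$ for which $\int\chi\,db$ equals $d_a$ or $A\sin\phi$, as we choose.

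Write a finite composition as $g_nT_n\cdots g_1T_1g_0$, with $n\ge1$ translations $T_i$ and instantaneous maps $g_i$. Put $\mu=e^{-\alpha T/2n}$. The maps $\hat g_i(z)=\mu^{i-n}g_i(\mu^{n-i}z)$ are again compositions of shears and linear maps. Start with $\hat g_0$. In the $i$th of $n$ equal time intervals, use Lemma~\ref{l2} to multiply by $\mu$, translate by $\mu^{i-n}$ times the vector of $T_i$, and apply $\hat g_i$. The result is $G(\mu^nz)$, as required.

To obtain two values, take $\varepsilon_0\ge\sup|\varepsilon|$. On each interval of a fine partition, replace $\varepsilon$ by a function with values $\pm\varepsilon_0$ and the same mean. This acts as a uniformly small change of $b$.

For (i), fix a bounded interval $J$ and take $L$ so large that the sets $J+Ld_a$ are well separated. Choose $P$ with $P(x+Ld_a)=P_a(x)$ on $J$. Translating by $(Ld_a,0)$, applying $S_P$ and translating back gives $S_{P_a}$ on $J\times\R$. Horizontal shears are treated in the same way.

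For (ii), if $T_\phi$ is translation by $(\sin\phi,0)$, then $S_{-\kappa_ax}T_\phi^{-1}S_{\kappa_ax}T_\phi$ is the required translation.

For (iii), we have
\[
S_{-tx}\tilde S_{-tV_a}S_{tx}\tilde S_{tV_a}(z)=z+t^2\big(-V_a'(p)x,\,V_a(p)\big)+O(t^3).
\]
With $t^2=1/n$, the $n$th iterate converges to the time-one map of this vector field, which is the stated map.
\end{proof}

\section{Effect of multi-level square waves on the programmed oscillator}
A finite automaton $M$ has states $q=1,\dots,N$, a transition $q\mapsto qa$ for each letter, and an output $0$ or $1$ for each state. Put
\[
F_a(\psi,z)=\big(\psi+\omega T,\;\Phi_{a,\psi}(z)\big),\qquad\omega=(\omega_1,\omega_2).
\]
A program \emph{realizes} $M$ if there are disjoint compact \emph{code sets} $B_q\subset\T^2\times\R^2$, with nonempty interiors, such that
\begin{equation}
F_a(B_q)\subset\operatorname{int}B_{qa}\quad\text{for all }q,a.\label{e3}
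\end{equation}
An orbit started in a code set then follows $M$ at every clock instant, for every input stream. Condition \eqref{e3} survives small changes of all parameters and levels. In this section $D=0$.

\subsection*{A. Transition to error-free computation}
Define, over positive weights $v_q$,
\begin{equation}
\rho(M)=\inf_{v}\ \max_{a,\,q'}\ \frac1{v_{q'}}\sum_{q:\,qa=q'}v_q.\label{e4}
\end{equation}
Summing over $q'$ gives $\rho\ge1$, and equal weights give $\rho\le N$.

\begin{theorem}\label{t1}
For any automaton $M$, any distinct levels $d_a$ and any parameters of Eq.~\eqref{e1}, some program of period $T$ realizes $M$ if and only if
\[
\alpha T>\ln\rho(M).
\]
In that case the program can be a two-level square wave, with $B_q=\T^2\times R_q$ for rectangles $R_q$ on which all $\Phi_{a,\psi}$ are contractions. The output is given by the sign of $x$ at the clock instants.
\end{theorem}

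Necessity is a phase-volume argument in the spirit of Landauer \cite{landauer}. Let $v_q$ be the volume of $B_q$. The map $F_a$ is injective and multiplies volumes by $e^{-\alpha T}$. The images of the $B_q$ with $qa=q'$ form a compact subset of $\operatorname{int}B_{q'}$. Its complement in that interior is open, and it is nonempty because $\T^2\times\R^2$ is connected and not compact. Hence
\[
e^{-\alpha T}\sum_{q:\,qa=q'}v_q<v_{q'}
\]
for all $a$ and $q'$, and so $\rho<e^{\alpha T}$. This bound holds for every bias and every coding, including the constant bias of Ref.~\cite{avl}.

\subsection*{B. Mechanism of the computation}
We now prove sufficiency, coding the transitions by affine maps of rectangles as in Ref.~\cite{moore}. Choose weights for which the maximum in \eqref{e4} is some $\rho_1<e^{\alpha T}$. Take
\[
e^{-\alpha T}<\lambda_1<1/\rho_1,\qquad\lambda_2=e^{-\alpha T}/\lambda_1 .
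\]
Then $\lambda=\max(\lambda_1,\lambda_2)<1$. Take disjoint closed intervals $J_q$ with lengths $v_q$ and centres $x_q$. Place them in $x>0$ for output $1$ and in $x<0$ for output $0$, and put $R_q=J_q\times[-1,1]$.

Since $\lambda_1\rho_1<1$, for each letter $a$ there are pairwise disjoint closed intervals of lengths $\lambda_1v_q$ inside $\operatorname{int}J_{qa}$. Call their centres $x_{q,a}$. We aim at the map
\begin{equation}
(x,p)\mapsto\big(x_{q,a}+\lambda_1(x-x_q),\ \lambda_2p\big)\quad\text{on }R_q.\label{e5}
\end{equation}
The matrix $\mathrm{diag}(\lambda_1,\lambda_2)$ is $e^{-\alpha T/2}$ times an element of $SL_2(\R)$. Apply it first, and then move the resulting rectangles by four shears:
\begin{enumerate}
\item Raise the $q$th rectangle by $4q$, so that each lies in its own horizontal band.
\item Move its centre horizontally to $x=0$.
\item Move its centre horizontally to $x_{q,a}$.
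\item Lower it by $4q$.
\end{enumerate}
At each step the rectangles have disjoint projections on the relevant axis. The profile of the shear can therefore be constant near each projection. Steps 3 and 4 depend on the letter, which Lemma~\ref{l3}(i) allows.

The map \eqref{e5} sends $R_q$ into $\operatorname{int}R_{qa}$, and its derivative has norm $\lambda<1$. Both properties persist under the small $C^1$ error of Lemma~\ref{l3}. This proves Theorem~\ref{t1}.

\subsection*{C. Characterization of the attractor}
As in Ref.~\cite{avl}, the input is aperiodic. We draw the letters independently with probabilities $\pi_a>0$. For the rest of this section we assume that $\omega_1T$, $\omega_2T$ and $2\pi$ are rationally independent. For incommensurate frequencies this excludes only countably many $T$. The drive is then ergodic, being the product of a Bernoulli shift and an ergodic rotation.

Let $\mathbf a=\ldots a_{-2}a_{-1}$ be the past input and $\psi$ the present phases. An \emph{invariant graph} is a measurable function $Z(\mathbf a,\psi)$, with $(\psi,Z)$ in the code sets, such that almost everywhere
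\begin{equation}
Z(\mathbf aa,\psi+\omega T)=\Phi_{a,\psi}\big(Z(\mathbf a,\psi)\big).\label{e6}
\end{equation}
It is an \emph{SNA} if it attracts, its Lyapunov exponents are negative, and it has no continuous version. A version is a function equal to it almost everywhere, and pasts carry the product topology.

A \emph{reset word} sends all states to the same state. An automaton is \emph{synchronizing} if it has a reset word. It is \emph{definite} if all words of some length $n$ are reset words, so that it remembers only the last $n$ letters \cite{perles}. The next lemma is the standard pullback construction \cite{stark}.

\begin{lemma}\label{l4}
Let a synchronizing automaton be realized on rectangles $R_q$. Suppose that $\|\partial_z\Phi_{a,\psi}\|\le L_a$ on them, in a fixed norm, and that
\[
\Lambda=\sum_a\pi_a\ln L_a<0.
\]
Then there is an invariant graph $Z$ that is $C^1$ in $\psi$ for almost every past. For almost every input it attracts all orbits in the code sets. Its Lyapunov exponents are at most $\Lambda/T$.
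\end{lemma}
\begin{proof}
Almost every past contains a reset word infinitely often, and so determines the state $q_{-n}$ at each earlier step. Start at the centre of $R_{q_{-n}}$ at step $-n$ and run to step $0$. The results for $n$ and $n+1$ differ by at most $CL_{a_{-1}}\cdots L_{a_{-n}}$. By the law of large numbers this decays exponentially. The limit $Z$ exists uniformly in $\psi$ and satisfies \eqref{e6}.

By the chain rule, the $\psi$ derivative is a sum over past steps. Each term converges uniformly as $n\to\infty$, and the terms are dominated by the same summable products. Hence $Z$ is $C^1$ in $\psi$.

Forward in time, any two orbits share a rectangle after the first reset word. From then on each step multiplies their distance by at most $L_a$. The same products bound the Lyapunov exponents.
\end{proof}

\begin{theorem}\label{t2}
Let $M$ be synchronizing, with every state reachable from every other.

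(a) If $M$ is definite, the realizations of Theorem~\ref{t1} have a continuous invariant graph.

(b) If $M$ is not definite, then in any realization, no invariant graph has a version that is continuous on a nonempty open set. In particular, the realizations of Theorem~\ref{t1} have an SNA.
\end{theorem}
\begin{proof}
(a) Every past determines its states, and all $L_a<1$. The limit in Lemma~\ref{l4} is therefore uniform over all pasts.

(b) Suppose that a version is continuous on the set where the past ends in a word $w$ and $\psi$ lies in an open set $O$. Invert \eqref{e6} along longer words that end in $w$. This gives continuous versions for all pasts and $\psi\in O-n\omega T$, for every $n\ge|w|$. These sets cover the torus, and the versions agree on overlaps. So $Z$ has a continuous version everywhere, and that version satisfies \eqref{e6} at every point.

The index $q$ of the code set containing $(\psi,Z)$ is now locally constant on a compact space. It is independent of $\psi$, because the torus is connected, and it depends only on the last $n$ letters for some $n$. Write it as $q(\mathbf a)$. By \eqref{e3} and \eqref{e6}, $q(\mathbf au)=q(\mathbf a)u$ for every word $u$. Every state occurs as some $q(\mathbf a)$, since a reset word can be extended to lead to it. For $|u|=n$ the left side does not depend on $\mathbf a$, so $u$ is a reset word. Thus $M$ is definite, a contradiction.
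\end{proof}

A link between continuity of the response and loss of memory is familiar in reservoir computing \cite{manjunath}. Here it shows that strangeness is unavoidable for a machine that can be reset and can also hold information indefinitely.

\subsection*{D. Logical SNA with unbounded phase sensitivity}
In Theorem~\ref{t2} the strangeness lies in the dependence on the data. The logical SNA of Ref.~\cite{avl} is also sensitive to the forcing phase. We now obtain this property without logical errors, even for definite automata such as gates.

\begin{theorem}\label{t3}
Let $M$ be synchronizing, with at least two letters. Let $A\ne0$ and $\alpha T>\ln\rho(M)$. Then a two-level program realizes $M$ on an SNA, and almost every orbit $z_n$ on this SNA satisfies
\[
\sup_n|\partial z_n/\partial\phi|=\infty ,
\]
where the initial phase $\phi$ is varied at fixed $z_0$.
\end{theorem}
\begin{proof}
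\emph{Construction.} Keep the notation of Sec.~III\,B, and fix two letters $a_*\neq a_\circ$. Choose $L>1$ with
\begin{equation}
\pi_{a_*}\ln L+(1-\pi_{a_*})\ln\lambda<0.\label{e7}
\end{equation}
Take a smooth odd function $V$ with $0\le V'\le V'(0)=\ln(L/\lambda_2)$ and $\sup|V|<1-\lambda_2$; a scaled $\tanh$ will do. Let $g$ be its time-one map and put $f(p)=g(\lambda_2p)$. Then $f$ is odd, it maps $[-1,1]$ into $(-1,1)$, and $\lambda_2\le f'\le f'(0)=L$.

Between steps 2 and 3 of Sec.~III\,B, insert the map of Lemma~\ref{l3}(iii). For $a_*$ use the field $V(p-4q)$ on the band $|p-4q|\le1$, and for other letters use zero. Since $g'\ge1$, no rectangle gets wider, so steps 3 and 4 still apply. On $R_q$, the letter $a_*$ now acts by
\[
(x,p)\mapsto\Big(x_{q,a_*}+\frac{\lambda_1\lambda_2}{f'(p)}(x-x_q),\ f(p)\Big).
\]
For the other letters, add to \eqref{e5} the translation $(0,\kappa\sin\phi)$ with $0<\kappa<1-\lambda_2$, using Lemma~\ref{l3}(ii). Condition \eqref{e3} still holds.

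The derivatives of these maps are triangular. In the norm $\max(\varpi|x|,|p|)$ with small $\varpi$, they are bounded by $L$ for $a_*$ and by $\lambda$ for the other letters. By \eqref{e7}, Lemma~\ref{l4} applies once the error $\eta$ in Lemma~\ref{l3} is small.

\emph{Strangeness.} Choose $p_0\in(0,\kappa/4)$ with $f(p_0)>p_0$, and put $\zeta=(f(p_0)-p_0)/2$. For $\eta<\zeta$, the letter $a_*$ maps $\pm p\ge p_0$ into $\pm p\ge p_0+\zeta$.

After $k$ letters $a_\circ$, whatever came before,
\[
p=\kappa\sum_{i\ge1}\lambda_2^{i-1}\sin(\phi-i\omega_2T)+O(\lambda_2^k+\eta).
\]
The first term is a sinusoid in $\phi$ of amplitude $\kappa/|1-\lambda_2e^{-i\omega_2T}|>\kappa/2$, where $i$ in the exponential is the imaginary unit. For large $k$ and small $\eta$, the coordinate $p$ therefore takes values above $p_0$ and below $-p_0$ as $\phi$ varies.

Fix $\theta$ and a typical past ending in $a_\circ^k$. Let $p_n(\phi)$ be the $p$ coordinate of the graph after $n$ further letters $a_*$. The sets
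\[
O_\pm=\{\phi:\ \pm p_n(\phi)>p_0\text{ for some }n\}
\]
are open, disjoint and nonempty. The circle is connected, so $O_+$ has a boundary point $\phi_*$, which lies in neither set. Then $|p_n(\phi_*)|\le p_0$ for all $n$. Arbitrarily near $\phi_*$ there are phases with $p_n\ge p_0+\zeta$ for all large $n$. Hence the functions $p_n$ are not equicontinuous.

Up to shifts of the phase, the $p_n$ are sections of $Z$ over the pasts $\mathbf a\,a_\circ^ka_*^n$. For almost every $\mathbf a$, all these pasts avoid any given null set. A continuous version of $Z$ would make the $p_n$ equicontinuous, and so would an essential bound on $\partial_\phi Z$. Neither can exist, so $Z$ is an SNA. By ergodicity, $\partial_\phi Z$ is unbounded along almost every orbit.

Finally, differentiating \eqref{e6} shows that $\partial z_n/\partial\phi$ differs from $\partial_\phi Z$ at step $n$ by a solution of the homogeneous variational equation. That solution tends to zero.
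\end{proof}

\section{Implementation of gates, latch and adder, and effect of noise}
Take the three-level input $I=I_1+I_2$ of Ref.~\cite{avl}. The letter is the number $n\in\{0,1,2\}$ of channels that are high. Table~\ref{tab} lists four machines.

\begin{table}[h]
\caption{Machines driven by the three-level input. The last column refers to the realizations of Theorem~\ref{t1}.}\label{tab}
\begin{tabular}{|l|c|c|l|}
\hline
Machine & States & $\rho$ & Invariant graph\\ \hline
Nonconstant gate & 2 & 2 & continuous\\ \hline
SR latch & 2 & 2 & SNA\\ \hline
Serial adder & 4 & 2 & SNA\\ \hline
Counter mod $N$ & $N$ & 1 & (no reset word)\\ \hline
\end{tabular}
\end{table}

\subsection*{A. Logic gates and SR flip-flop}
A gate has two states, and each letter sends both to the required output. This covers OR, AND, XOR and their negations. Channels with amplitudes $\delta,2\delta,4\delta,\dots$ give distinct levels, and hence any Boolean function of any number of bits. The latch is reset by $n=0$, held by $n=1$ and set by $n=2$.

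In both cases one letter sends both states to the first state and another sends both to the second. So the maximum in \eqref{e4} is at least $(v_1+v_2)/\min(v_1,v_2)\ge2$, and $\rho=2$. For $\alpha=0.5$ the exact condition is
\[
T>2\ln2\approx1.39,
\]
a threshold below a quarter of the shorter forcing period in Ref.~\cite{avl}. Gates are definite, and Theorem~\ref{t3} also provides realizations of them on SNAs. The latch is not definite, so Theorem~\ref{t2}(b) applies to every realization of it.

\subsection*{B. Serial adder and counter}
Let the two channels carry the digits of two binary numbers, least significant first. The state is the pair (carry, sum bit), and
\[
(c,s)\mapsto\big(\lfloor(c+n)/2\rfloor,\ (c+n)\bmod2\big).
\]
No state has more than two preimages under one letter, so $\rho\le2$. The letters $0$ and $1$ send both states without carry to $(0,0)$ and $(0,1)$ respectively, so $\rho\ge2$ as before. The word $00$ is a reset word, whereas a run of $1$'s of any length preserves the carry. One oscillator therefore adds numbers of arbitrary length, with the sum bit given by the sign of $x$, and it does so on an SNA.

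The counter $q\mapsto q+n \bmod N$ permutes its states. It has $\rho=1$ and can be run at any clock period.

\subsection*{C. Reliability in the presence of noise}
Now let $D>0$. Let $P_{\rm err}$ be the supremum, over $q$, $a$ and starting points in $B_q$, of the probability of lying outside $B_{qa}$ one period later. By the Markov property, $n$ consecutive steps are all correct with probability at least $1-nP_{\rm err}$.

Write $\Psi(s)$ for the probability that a standard Gaussian exceeds $s$. In any realization, \eqref{e3} and continuity in $b$ give an $\eta>0$ such that no error occurs if $\sqrt D\,|W|\le\eta$ throughout the period. The reflection principle yields
\[
P_{\rm err}\le4\Psi\big(\eta/\sqrt{DT}\big).
\]
For all the machines above, errors are thus exponentially rare in $1/D$.

\subsection*{D. Optimal operation at any noise intensity}
Assume that not all letters act alike. Let $\Delta$ be the least distance between the levels of two letters with different transition maps. Let $P_*(T)$ be the infimum of $P_{\rm err}$ over all realizations of period $T$.

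\begin{theorem}\label{t4}
Fix any $D>0$ and put $s=\frac\Delta2\sqrt{T/D}$. Every realization has $P_{\rm err}\ge\Psi(s)$, and
\[
P_*(T)\le\big(2+o(1)\big)\Psi(s)\qquad(T\to\infty).
\]
The upper bound is achieved by two-level programs. In particular, $T^{-1}\ln P_*(T)\to-\Delta^2/(8D)$.
\end{theorem}
\begin{proof}
\emph{Lower bound.} Take letters with $|d_a-d_{a'}|=\Delta$ and a state with $qa\ne qa'$. Fix a starting point in $B_q$. The end point is the same measurable function of the path $d\,t+\sqrt D\,W(t)$ for $d=d_a$ and for $d=d_{a'}$. Asking whether it lies in $B_{qa}$ is a test between these two drifts. The likelihood ratio depends only on the final value of the path, so the two errors of any test add up to at least $2\Psi(s)$ \cite{vantrees}.

\emph{Upper bound.} Let $\Pi$ be the orthogonal projection in $L^2(0,T)$ onto the four functions $\cos\omega_it$, $\sin\omega_it$. Their Gram matrix is $T/2$ times the identity plus $O(1)$, and their integrals are $O(1)$. Hence $\|\Pi1\|^2=O(1/T)$. With $\chi=(1-\Pi1)/\|1-\Pi1\|^2$, the reading
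\[
\hat d=\int_0^T\chi\,db=d_a+\sqrt D\int_0^T\chi\,dW
\]
is Gaussian with mean $d_a$ and variance $D/(T-O(1/T))$, whatever the phases.

Consider the intervals $|d-d_a|\le\Delta/2-e^{-\alpha T}$. Those of letters with different transition maps are disjoint. Their union has at most $m=|\Sigma|$ components $C_i$, and each component belongs to one transition map. All lie in an interval whose length $\ell$ is independent of $T$.

Use code rectangles $J_q\times[-1,1]$ with $|J_q|=1$, and put $c=1/(Nm\ell)$. Apply Lemma~\ref{l2} over the whole period with $g_0=E_{e^{\alpha T/2}/2}$ and $h=(0,c\chi)$. Before the last pulse $g_1$, the target map is
\[
(x,p)\mapsto\big(x/2,\ 2e^{-\alpha T}p+c\hat d\,\big).
\]
Suppose that
\begin{equation}
|\hat d-d_a|\le\Delta/2-(1+2/c)e^{-\alpha T}.\label{e8}
\end{equation}
Then the image lies in the rectangle $\frac12J_q\times cC_i$ with $d_a\in C_i$.

There are at most $Nm$ such rectangles, each of width $1/2$ and height at most $1/(Nm)$. Let $g_1$ consist of three shears. The first displaces the rows horizontally until all $x$ projections are disjoint. The second moves the rectangles into disjoint horizontal bands in $|p|<1$. The third moves each into the interior of its target $R_{qa}$.

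Brownian paths are almost surely H\"older continuous with exponent $1/3$. Choose $H$ so that $\mathcal B_H$ contains all noise-free $b$, and contains the noisy $b$ with probability at least $1-\Psi(s)/T$ for all letters and phases. By Lemma~\ref{l2} and the two-level replacement in Lemma~\ref{l3}, there is a two-level program so accurate on $\mathcal B_H$ that \eqref{e8} guarantees a correct step. For large $T$ it realizes $M$, since $\hat d=d_a$ without noise. Moreover,
\[
P_{\rm err}\le2\Psi(s')+\Psi(s)/T,\qquad s'=s-O(T^{-3/2}).
\]
As $s(s-s')\to0$, we have $\Psi(s')/\Psi(s)\to1$.
\end{proof}

There is thus no critical noise intensity: a longer clock period compensates for any $D$, at the best possible exponential rate. On the code sets, the noise-free target map just constructed has derivative $\mathrm{diag}(1/2,2e^{-\alpha T})$. Under the assumptions of Sec.~III\,C, Lemma~\ref{l4} and Theorem~\ref{t2}(b) show that these nearly optimal latches and adders also have SNAs.

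\section{Conclusion}
We have proved that one quasiperiodically driven Duffing oscillator, with weak square-wave data and a periodic two-level bias, runs any finite automaton without error. The condition $\alpha T>\ln\rho$ is necessary and sufficient. A machine that can be reset and has unbounded memory must have a discontinuous response, and any machine that can be reset can be run on a phase-sensitive SNA. In noise, the oscillator can approach the reliability of an ideal detector.

These results have limits. Our programs are large and rapidly switched, and we give no bound on their amplitude or bandwidth. The oscillator must start in a code set, and its output is read at the clock instants. We prove that the phase sensitivity is unbounded, but not that it follows a power law. The speed limit, Theorem~\ref{t2}(b) and the lower bound on errors apply to a constant bias as well, but we do not decide whether the particular attractors computed in Ref.~\cite{avl} are strange. The least bias amplitude needed for a given automaton remains open.

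\begin{thebibliography}{99}
\bibitem{gopy} C. Grebogi, E. Ott, S. Pelikan, and J. A. Yorke, Physica D \textbf{13}, 261 (1984).
\bibitem{pf} A. S. Pikovsky and U. Feudel, Chaos \textbf{5}, 253 (1995).
\bibitem{jager} T. J\"ager, arXiv:math/0602093.
\bibitem{fuhrmann} G. Fuhrmann, arXiv:1512.08763.
\bibitem{bony} Yu. G. Kudryashov, Funct. Anal. Appl. \textbf{44}, 219 (2010); F. H. Ghane, M. Rabiee, and M. Zaj, arXiv:2107.03130.
\bibitem{sinha} S. Sinha and W. L. Ditto, Phys. Rev. Lett. \textbf{81}, 2156 (1998).
\bibitem{lsr} K. Murali, S. Sinha, W. L. Ditto, and A. R. Bulsara, Phys. Rev. Lett. \textbf{102}, 104101 (2009).
\bibitem{avl} M. Sathish Aravindh, A. Venkatesan, and M. Lakshmanan, \textit{Strange nonchaotic attractors for computation}, arXiv:1805.03858.
\bibitem{pramana} M. Sathish Aravindh, R. Gopal, A. Venkatesan, and M. Lakshmanan, Pramana \textbf{94} (2020), doi:10.1007/s12043-020-1939-4.
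\bibitem{route} M. Sathish Aravindh, A. Venkatesan, and M. Lakshmanan, Chaos \textbf{30}, 093137 (2020).
\bibitem{mlc} P. Ashokkumar, M. Sathish Aravindh, A. Venkatesan, and M. Lakshmanan, arXiv:2105.14233.
\bibitem{chua} P. Ashokkumar, M. Sathish Aravindh, A. Venkatesan, and M. Lakshmanan, arXiv:2505.23303.
\bibitem{serra} M. Serra-Garcia, arXiv:1906.05846.
\bibitem{ashwin} P. Ashwin and C. M. Postlethwaite, arXiv:2012.04129.
\bibitem{lloyd} S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. \textbf{82}, 1784 (1999).
\bibitem{yuan} M. Yuan, A. Seif, A. Lingenfelter, D. I. Schuster, A. A. Clerk, and L. Jiang, arXiv:2312.15783.
\bibitem{kps} B. Kazandjian, E. Pozzoli, and M. Sigalotti, arXiv:2509.24960.
\bibitem{bp} K. Beauchard and E. Pozzoli, arXiv:2611.02293.
\bibitem{casey} M. Casey, Neural Comput. \textbf{8}, 1135 (1996); correction, \textit{ibid.} \textbf{10}, 1067 (1998).
\bibitem{viola} L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. \textbf{82}, 2417 (1999).
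\bibitem{landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).
\bibitem{moore} C. Moore, Phys. Rev. Lett. \textbf{64}, 2354 (1990).
\bibitem{perles} M. Perles, M. O. Rabin, and E. Shamir, IEEE Trans. Electron. Comput. \textbf{EC-12}, 233 (1963).
\bibitem{stark} J. Stark, Physica D \textbf{109}, 163 (1997).
\bibitem{manjunath} G. Manjunath, arXiv:2001.00766.
\bibitem{vantrees} H. L. Van Trees, \textit{Detection, Estimation, and Modulation Theory, Part I} (Wiley, New York, 1968).
\end{thebibliography}
\end{document}
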